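\documentclass[10pt,onecolumn,aps,prd,nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{A sharp overdamping bound for neutron-antineutron conversion\\
and a trap that restores the oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent We give a general condition under which the Lindblad evolution of the
$n\bar n$ system is overdamped, and we show that a trap need not satisfy it. For an
arbitrary time-dependent environment the condition involves a single time $\tau$, which
can be taken as the longest mean lifetime of an antineutron. With mixing $\varepsilon$,
the conversion probability is at most $4\varepsilon^2\tau t$, and for
$4\varepsilon\tau\le1$ the neutron probability stays above an explicit exponential. The
threshold and the exponent are sharp. As a consequence, the recent bound for specular
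material bottles extends to rough walls. We then show that a travelling magnetic wave
reflects $n$ and $\bar n$ with exactly the same amplitude and with exponentially small
loss. In the semiclassical model used for material bottles, a bowl lined with such a wave
restores the sine-square law. If static fields are held at the picotesla level, its yield
per stored neutron approaches the limit set by $\beta$-decay, about a hundred times the
bound for material bottles.
\end{abstract}

\maketitle

\section{Introduction}

A transition of a neutron into an antineutron changes the baryon number by two units, and
a single confirmed event would establish physics beyond the Standard Model
\cite{Kuzmin,Phillips}. The process can be sought in a free beam, in nuclei, or with
trapped ultracold neutrons (UCN). For the mixing matrix element $\varepsilon$ the beam
experiment at the ILL gave $\varepsilon^{-1}>0.86\cdot10^8$~s \cite{ILL}, and the
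stability of oxygen gives $\varepsilon^{-1}>4.7\cdot10^8$~s \cite{SK}.

Kerbikov \cite{Kerbikov} described all three settings by the Lindblad equation, building
on the work of Feinberg and Weinberg \cite{FW} and of Stodolsky \cite{Stodolsky}. He took
two levels with constant coefficients and dropped the level splitting and the annihilation
term in the antineutron population. This gave an oscillator with friction, and the
conclusion that in each setting the conversion is overdamped rather than oscillatory.
Propagation in uniform media was studied further in \cite{Gudkov,Kamyshkov}, and partly
coherent reflection from material walls in \cite{Nesv,Shima,FH1}.

The strongest result we know of for traps is due to Fujioka and Higuchi \cite{FH2}. They
consider semiclassical motion under gravity in a specular bottle made of one material.
Whatever the shape, the annihilation probability is below $4\varepsilon^2\tau_0t$, where
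$\tau_0\lesssim4$~s for the materials they list.

Three questions remain:
\begin{description}
\item[a)] Which property of the environment forces overdamping when no terms are dropped,
the motion is quantum, and the fields depend on position and time?
\item[b)] What becomes of the bottle bound when reflection is partly diffuse? This case
was left open in \cite{FH2}.
\item[c)] Can a wall be free of decoherence, as was asked in \cite{Kerbikov}? Matching the
optical potentials of $n$ and $\bar n$ removes the relative phase, but not the
annihilation.
\end{description}

The present work addresses all three. The answer to \textbf{a)} is given by
Eqs.~(\ref{9}), (\ref{12}) and (\ref{14}), which hold to all orders in $\varepsilon$. For
\textbf{b)} we obtain Eq.~(\ref{21}). The answer to \textbf{c)} is positive, and it leads
to the oscillation law (\ref{35}) and the yield (\ref{36}).

Several of our tools are known. Section III uses the storage functions of control theory
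\cite{Willems}; the proof in \cite{FH2} is a scalar instance of that method, and we borrow
its weight function in Sec.~V. Periodic magnetic mirrors go back to Vladimirskii
\cite{Vlad}, and potentials dressed by an alternating field are common in atom optics
\cite{Zobay}. The two-channel problem with exponential coupling was solved
semiclassically by Demkov \cite{Demkov} and quantum mechanically by Osherov and Voronin
\cite{OV}. Alternating fields have been proposed as a way to undo the Zeeman splitting of
$n$ and $\bar n$ \cite{Arndt}. A search in a static magnetic trap with resonant spin flips
was suggested in \cite{GJ}; see, however, \cite{BV}. To our knowledge, a wall that treats
$n$ and $\bar n$ identically by symmetry has not been proposed before.

Section II introduces the density matrix and the damping time, and Sec.~III derives the
general bounds. They are applied to gases and nuclear matter in Sec.~IV and to material
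walls in Sec.~V. Reflection from a travelling magnetic wave is solved in Sec.~VI, and a
trap based on it is treated in Sec.~VII. Section VIII contains the conclusions.

\section{Density matrix formalism. The damping time}

We put $\hbar=1$ and label the neutron by 1 and the antineutron by 2. The blocks
$\rho_{ij}$ of the density matrix are operators acting on position, spin, and any
variables of the environment one wishes to keep. $\beta$-decay multiplies all blocks by
$e^{-\gamma t}$, where $\gamma^{-1}=\tau_n\simeq880$~s. We take this factor out and write
\be
\dot\rho=-i(H\rho-\rho H^\dagger)
+\sum_k\Big(L_k\rho L_k^\dagger-\frac12\{L_k^\dagger L_k,\rho\}\Big),
\label{1}
\ee
\be
H=\begin{pmatrix}H_1&V^\dagger\\V&H_2-\frac i2\Gamma\end{pmatrix},\qquad
L_k=\begin{pmatrix}L_{1k}&0\\0&L_{2k}\end{pmatrix},\qquad \|V\|\le\varepsilon .
\label{2}
\ee
Here $H_1$ and $H_2$ are Hermitian and $\Gamma\ge0$ describes annihilation. The $L_k$ are
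block diagonal because the environment conserves baryon number. The operators may depend
on time and need not commute.

We also allow instantaneous collisions $\rho\to\sum_kA_k\rho A_k^\dagger$, with
$A_k={\rm diag}(A_{1k},A_{2k})$, $\sum A_{1k}^\dagger A_{1k}=1$ and
$\sum A_{2k}^\dagger A_{2k}\le1$. For a free particle $V=\varepsilon$, independently of
spin. A neutron that is captured or lost is moved to a state of sector 1 on which $V$
vanishes. In the semiclassical description $\rho$ is a matrix-valued distribution in phase
space, and the trace includes the integral over that space. The arguments below are the
same in both cases.

Let $p_i=\Tr\rho_{ii}$, with $p_1(0)=1$ and $p_2(0)=0$. The conversion probability
$P=1-p_1$ is the sum of $p_2$ and the probability that annihilation has already occurred.
The mixing contributes a term $J$ to $\dot\rho_{22}$, and nothing else changes $p_1$:
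\be
J=-i(V\rho_{12}-\rho_{21}V^\dagger),\qquad \dot p_1=-\Tr J .
\label{3}
\ee
Write $\rho$ as a sum of terms $|\psi\rangle\langle\psi|$ with $\psi=(\psi_1,\psi_2)$. For
Hermitian $A$ one has $\Tr AJ=2\,{\rm Im}\sum\langle A\psi_2|V\psi_1\rangle$, so the
Cauchy--Schwarz inequality gives
\be
|\Tr AJ|\le2\varepsilon\sqrt{p_1\Tr A^2\rho_{22}} .
\label{4}
\ee

Taking $A=1$ we get $\dot P\le2\varepsilon\sqrt P$, and hence $P\le\varepsilon^2t^2$. We
define the yield $F$ as the probability that a neutron ends its life as an antibaryon,
either by annihilating or by decaying into an antiproton. The decay time is exponentially
distributed and independent of everything else. Therefore
\be
F=\gamma\int_0^\infty e^{-\gamma t}P(t)\,dt\le2\varepsilon^2\tau_n^2 .
\label{5}
\ee
This is the limit imposed by $\beta$-decay alone.

We say that the environment has \emph{damping time} $\tau$ if there is a bounded operator
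$Y(t)\ge0$ with the following property. For every antineutron state $\bar\rho$, prepared
at any time and evolving with $V=0$,
\be
\frac d{dt}\Tr Y\bar\rho\le-\frac1{4\tau}\Tr(1+Y)^2\bar\rho ,
\label{6}
\ee
and $\Tr Y\bar\rho$ does not increase in instantaneous collisions. This condition refers
only to the antineutron. The neutron dynamics and the relative phase of $n$ and $\bar n$
do not enter it.

One choice of $Y$ is available whenever the mean lifetime of an antineutron against
annihilation is at most $\tau$, for every initial state and starting time. The remaining
lifetime is linear in the state, so it defines an operator $Y$ through
\be
\Tr Y(t)\bar\rho(t)=\frac1\tau\int_t^\infty\Tr\bar\rho(t')\,dt' ,\qquad 0\le Y\le1 .
\label{7}
\ee
The right-hand side has no jumps, and its derivative is $-\Tr\bar\rho/\tau$. Since
$(1+Y)^2\le4$, Eq.~(\ref{6}) holds. Thus \emph{the longest mean lifetime of an antineutron
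is a damping time}. A better choice of $Y$ may give a shorter one.

\section{Overdamping for the general Lindblad equation}

Assume (\ref{6}) and switch the mixing on. Introduce
\[
W=p_1-\Tr Y\rho_{22},\qquad Q=\Tr(1+Y)^2\rho_{22}.
\]
Then $W(0)=1$, $W\le p_1$, and collisions cannot decrease $W$. Between collisions
$\dot\rho_{22}$ is the sum of $J$ and the terms present at $V=0$. Since $\rho_{22}\ge0$,
Eq.~(\ref{6}) applies to the latter. Together with (\ref{3}) and (\ref{4}) it gives
\be
\dot W\ge\frac Q{4\tau}-\Tr(1+Y)J\ge\frac Q{4\tau}-2\varepsilon\sqrt{p_1Q} .
\label{8}
\ee
The minimum of the last expression over $Q$ is $-4\varepsilon^2\tau p_1$. Integrating, we
obtain the first bound,
\be
P(t)\le4\varepsilon^2\tau\int_0^tp_1\,dt'\le4\varepsilon^2\tau t,
\qquad F\le4\varepsilon^2\tau\tau_n .
\label{9}
\ee

Now let $4\varepsilon\tau\le1$. The equation $r(1/\tau-r)=4\varepsilon^2$ then has real
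roots, the smaller of which is
\be
r=\frac{1-\sqrt{1-16\varepsilon^2\tau^2}}{2\tau}
=4\varepsilon^2\tau\,[1+O(\varepsilon^2\tau^2)] .
\label{10}
\ee
From $4Y\le(1+Y)^2$ we have $W\ge p_1-Q/4$. Adding $rW$ to (\ref{8}) completes a square:
\be
\dot W+rW\ge rp_1+\Big(\frac1\tau-r\Big)\frac Q4-2\varepsilon\sqrt{p_1Q}
=\Big(\sqrt{rp_1}-\varepsilon\sqrt{Q/r}\Big)^2\ge0 .
\label{11}
\ee
Hence $e^{rt}W$ never decreases, and
\be
p_1(t)\ge e^{-rt}\quad\text{for all }t\ge0,\qquad\text{if }4\varepsilon\tau\le1 .
\label{12}
\ee
The neutron component never vanishes, and the system never becomes a pure antineutron.

It remains to bound the antineutron admixture. Put $Z=\Tr(\frac12+Y)\rho_{22}$. At $V=0$
the trace of $\rho_{22}$ cannot grow, and collisions cannot increase $Z$. We use (\ref{6})
and (\ref{4}) with $A=\frac12+Y$, together with $p_1\le1$ and
$2\varepsilon\sqrt x\le x/4\tau+4\varepsilon^2\tau$. This yields
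\be
\dot Z\le4\varepsilon^2\tau
-\frac1{4\tau}\Tr\Big[(1+Y)^2-\big(\tfrac12+Y\big)^2\Big]\rho_{22}
\le4\varepsilon^2\tau-\frac Z{4\tau},
\label{13}
\ee
because the square bracket equals $\frac34+Y$. Since $Z(0)=0$, it follows that
$Z\le16\varepsilon^2\tau^2$, and so
\be
p_2(t)\le32\,\varepsilon^2\tau^2\quad\text{for all }t\ge0 .
\label{14}
\ee
The sum $p_1+p_2$ does not increase, so no revival of $p_1$ can exceed
$32\varepsilon^2\tau^2$. Small ripples caused by a level splitting remain possible.
Equations (\ref{12}) and (\ref{14}) are the precise sense in which the evolution is
overdamped.

The bounds (\ref{9}) and (\ref{12}) cannot be improved. Take two degenerate levels with
$\Gamma=1/\tau$ and $L_k=0$, for which (\ref{6}) holds with $Y=1$. The neutron amplitude
obeys
\be
\ddot\psi_1+\frac1{2\tau}\dot\psi_1+\varepsilon^2\psi_1=0,\qquad
\psi_1(0)=1,\quad\dot\psi_1(0)=0 .
\label{15}
\ee
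For $4\varepsilon\tau>1$ the solution passes through zero, so the threshold in (\ref{12})
is exact. For $4\varepsilon\tau\le1$ one has $-t^{-1}\ln p_1\to r$, so the exponent is
exact. For $\tau\ll t\ll1/r$ one finds $P\simeq4\varepsilon^2\tau t$, so the constant in
(\ref{9}) is exact as well. We do not claim that the constant in (\ref{14}) is optimal.

\section{Neutron-antineutron transitions in gases and nuclear matter}

Let $n$ be the density of the medium, $v$ the relative velocity and $\sigma_a$ the
annihilation cross section. If the annihilation rate is everywhere at least $nv\sigma_a$,
then $Y=1$ satisfies (\ref{6}) with
\be
\tau=\frac1{nv\sigma_a}.
\label{16}
\ee
The conversion is therefore overdamped as soon as $nv\sigma_a\ge4\varepsilon$. This covers
the complete system (37)--(40) of \cite{Kerbikov}, with no terms omitted. It remains true
in the presence of recoil, spin-dependent scattering and arbitrary magnetic pulses. If the
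medium has empty regions, one uses (\ref{7}) instead. For the ILL parameters quoted in
\cite{Kerbikov}, $\tau\simeq1.4\cdot10^4$~s and $4\varepsilon\tau\simeq6\cdot10^{-4}$. For
uniform nuclear matter $\tau\sim10^{-23}$~s.

The truncated equation of \cite{Kerbikov} gives the disappearance rate
$4\varepsilon^2/\lambda$ with $\lambda=nv\sigma_a/2$; see Eqs.~(50) and (51) there. This
is twice the largest rate allowed by (\ref{9}). The difference comes from the omitted
annihilation term. The value $4\varepsilon^2/nv\sigma_a$ is familiar from the optical
model at zero splitting \cite{Gal}. Equation (\ref{9}) shows that no fields or scattering
processes can raise it.

\section{Decoherence due to collisions with material walls}

We use the semiclassical model of \cite{FH2}. The particle falls freely between
instantaneous elastic collisions, and its speed $v$ stays below the antineutron critical
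velocity. The $z$ axis points upwards and $w$ denotes the speed normal to the wall.

We need two results of that paper. For a material with antineutron optical potential
$U_{\bar n}$, define $\beta_0={\rm Im}\sqrt{m/2U_{\bar n}}$ and $\tau_0=1/(2g\beta_0)$.
First, by Eqs.~(B2) and (B6) of \cite{FH2}, the speed and the modulus $R$ of the
antineutron reflection amplitude satisfy
\be
\beta_0v\le\frac1{\sqrt8},\qquad R(w)\le\frac{1-\beta_0w}{1+\beta_0w}.
\label{17}
\ee
Second, by Eqs.~(B7)--(B10) there, for any $\beta>0$ with $\beta v\le1/\sqrt8$ a specular
reflection ${\bf v}\to{\bf v}'$ from a wall of any orientation obeys
\be
\Big(\frac{1-\beta w}{1+\beta w}\Big)^2Y({\bf v}')\le Y({\bf v}),\qquad
Y({\bf v})=\frac{1+\beta v_z}{1-\beta v_z}.
\label{18}
\ee
If the bottle is made of several materials, we take the smallest $\beta_0$ among them, and
(\ref{17}) still holds.

Now let the walls be rough. We assume that a collision is diffuse with probability
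\be
p_d\le\delta\,\frac wv,\qquad 0\le\delta<1 ,
\label{19}
\ee
and is otherwise that of a smooth wall. The factor $w/v$ is the behaviour at grazing
incidence given by the theory of microroughness \cite{Steyerl}. Nothing is assumed about
the outgoing direction, the phases, or the annihilation probability in a diffuse
collision.

We check (\ref{6}) for the function (\ref{18}) with some $\beta\le\beta_0$. In flight
$\dot v_z=-g$, so that $\dot Y=-\frac12g\beta(1+Y)^2$. This is (\ref{6}) with
$\tau=1/(2g\beta)$.

In a specular collision, (\ref{17}), (\ref{18}) and the inequality
${\rm artanh}\,\beta_0w-{\rm artanh}\,\beta w\ge(\beta_0-\beta)w$ give
\[
R^2\,\frac{Y({\bf v}')}{Y({\bf v})}\le e^{-4(\beta_0-\beta)w}\le1-2(\beta_0-\beta)w .
\]
The last step uses $e^{-x}\le1-x/2$ for $0\le x\le\sqrt2$. In a diffuse collision
\[
\frac{Y({\bf v}')}{Y({\bf v})}\le\Big(\frac{1+\beta v}{1-\beta v}\Big)^2
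=1+\frac{4\beta v}{(1-\beta v)^2}\le1+10\beta v .
\]
On average, a collision therefore multiplies the weight $Y$ by at most
\be
1-2(1-\delta)(\beta_0-\beta)w+10\,\delta\beta w .
\label{20}
\ee
This factor equals unity for $\beta=\beta_0(1-\delta)/(1+4\delta)$. A rough bottle of any
shape thus has the damping time
\be
\tau=\tau_0\,\frac{1+4\delta}{1-\delta},
\label{21}
\ee
and (\ref{9}), (\ref{12}) and (\ref{14}) all apply to it.

At $\delta=0$, Eq.~(\ref{9}) returns the bound of \cite{FH2}. For tungsten, the best
material listed there, $\tau_0\simeq4$~s and
\be
F\le4\varepsilon^2\tau_0\tau_n\simeq1.4\cdot10^4\ {\rm s}^2\cdot\varepsilon^2 .
\label{22}
\ee
This is 110 times smaller than the limit (\ref{5}). The walls have to carry the weight of
the antineutron, and matter cannot push it without also absorbing it \cite{Nesv,FH2}. We
therefore turn to a different supporting force.

\section{Reflection from a travelling magnetic wave}

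With $\mu=|\mu_n|$, the Hamiltonians in a magnetic field are
\be
H_{1,2}=\frac{{\bf p}^2}{2m}+mgz\pm\mu\,\boldsymbol\sigma\cdot{\bf B}({\bf x},t).
\label{23}
\ee
An ordinary magnetic mirror repels a neutron and attracts the antineutron of the same
spin. Suppose instead that the field reverses every half period,
\be
{\bf B}({\bf x},t+\pi/\omega)=-{\bf B}({\bf x},t).
\label{24}
\ee
This holds for any set of coils fed with sinusoidal currents of frequency $\omega$. Then
$H_2(t)=H_1(t+\pi/\omega)$. Shifting a neutron scattering solution by half a period, and
removing a constant phase, gives an antineutron solution:
\be
\psi_1=\sum_{l}\phi_l({\bf x})\,e^{-i(E+l\omega)t}
\quad\Longrightarrow\quad
\psi_2=\sum_{l}(-1)^l\phi_l({\bf x})\,e^{-i(E+l\omega)t}.
\label{25}
\ee
The incident wave belongs to $l=0$ and is the same in both. Hence \emph{the elastic
amplitudes of $n$ and $\bar n$ are equal in modulus and in phase}. The equality is exact
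for any geometry of the coils and in the presence of gravity.

We now need a field for which elastic reflection is almost certain. A polyphase winding in
the plane $z=0$ produces above it the quasistatic field
\be
{\bf B}=B_0e^{-qz}(\cos\theta,\,0,\,-\sin\theta),\qquad\theta=qx-\omega t .
\label{26}
\ee
It is the gradient of the harmonic function $(B_0/q)e^{-qz}\sin\theta$, and it travels
with speed $u=\omega/q$. Gravity is neglected inside the thin layer occupied by the field.

Put $\psi_1=e^{-i\theta\sigma_y/2}\chi$. This substitution turns
$\boldsymbol\sigma\cdot{\bf B}$ into $B_0e^{-qz}\sigma_x$, replaces $p_x$ by
$p_x-q\sigma_y/2$, and adds $\omega\sigma_y/2$ to the Hamiltonian. The momentum
$p_x=mv_x$ of $\chi$ is conserved; $v_x$ differs from the incident velocity only by the
recoil $q/2m$. Up to a constant, $\chi$ evolves with the static Hamiltonian
\be
\frac{p_z^2}{2m}+\frac\Delta2\,\sigma_y+\mu B_0e^{-qz}\sigma_x,\qquad
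\Delta=q(u-v_x).
\label{27}
\ee
We take $\Delta>0$. The state $\sigma_y=+1$ then joins the repulsive branch
$+(\Delta^2/4+\mu^2B^2)^{1/2}$, which does not depend on the sign of the magnetic moment.

Let $\chi_\pm$ be the components with $\sigma_y=\pm1$. Their normal speeds far from the
wall are $w$ and $w'=(w^2+2\Delta/m)^{1/2}$. Define
\[
a=\frac{mw}q,\qquad b=\frac{mw'}q,\qquad \xi=\frac{2m\mu B_0}{q^2}e^{-qz},\qquad
D=\xi\frac d{d\xi}.
\]
With a suitable relative phase of the two basis states, the stationary equations are
\be
(D^2+a^2)\chi_+=\xi\chi_-,\qquad (D^2+b^2)\chi_-=\xi\chi_+ .
\label{28}
\ee
We assume that $\mu B_0$ exceeds the normal energy, so that the winding lies deep in the
forbidden region of the repulsive branch. The exponential may then be continued to
$z\to-\infty$. The wave on the attractive branch runs into the winding and is counted as
lost.

As in \cite{OV}, the solution is expressed through a Meijer function. Eliminating $\chi_-$
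gives $[(D-1)^2+b^2](D^2+a^2)\chi_+=\xi^2\chi_+$. In the variable $\zeta=\xi^2/16$ this
reads
\be
\prod_{j=1}^4\Big(\zeta\frac d{d\zeta}-c_j\Big)\chi_+=\zeta\chi_+,\qquad
c_{1,2}=\pm\frac{ia}2,\quad c_{3,4}=\frac12\pm\frac{ib}2 .
\label{29}
\ee
One solution is $G(\zeta)=G^{4,0}_{0,4}(\zeta\,|\,c_1,\dots,c_4)$. Its limiting forms are
\cite{Luke}
\be
\begin{aligned}
G(\zeta)&=\sum_jC_j\,\zeta^{c_j}\,[1+O(\zeta)],\quad
C_j=\prod_{k\ne j}\Gamma(c_k-c_j), &&\zeta\to0,\\
G(\zeta)&\sim{\rm const}\cdot\zeta^{-1/8}\exp(-4\zeta^{1/4}),
&&\zeta\to\infty,\quad|\arg\zeta|\le2\pi ,
\end{aligned}
\label{30}
\ee
where $\Gamma$ is Euler's function. Deep in the field $G(\zeta)$ decays as
$e^{-2\sqrt\xi}$. The second solution $G(\zeta e^{-2\pi i})$ behaves as $e^{2i\sqrt\xi}$,
a wave moving towards $z=-\infty$. These two span the admissible solutions, since the
remaining two grow or come in from $z=-\infty$.

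Far from the wall, the terms $j=1,2$ of (\ref{30}) are the incoming and outgoing waves of
$\chi_+$. Through (\ref{28}), the terms $j=3,4$ give the incoming and outgoing waves of
$\chi_-$. Within each pair the coefficients are complex conjugates. The replacement
$\zeta\to\zeta e^{-2\pi i}$ multiplies the four terms by
\[
e^{\pi a},\qquad e^{-\pi a},\qquad -e^{\pi b},\qquad -e^{-\pi b}.
\]
Thus $G(\zeta e^{-2\pi i})+e^{\pi b}G(\zeta)$ has no incoming wave in $\chi_-$, while
$G(\zeta e^{-2\pi i})-e^{\pi a}G(\zeta)$ has none in $\chi_+$. The ratios of outgoing to
incoming coefficients give the elastic amplitudes for $\sigma_y=\pm1$:
\be
|R_+|=\frac{e^{\pi b}+e^{-\pi a}}{e^{\pi b}+e^{\pi a}},\qquad
|R_-|=\frac{e^{\pi a}+e^{-\pi b}}{e^{\pi b}+e^{\pi a}} .
\label{31}
\ee

A change of $\sigma_y$ changes the laboratory energy by $\omega$, so it does not belong to
the elastic channel. Elastic reflection is therefore the spin operator
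$M=R_+\Pi+R_-(1-\Pi)$, where $\Pi$ projects on $\sigma_y=+1$. By (\ref{25}), $M$ is the
same for $n$ and $\bar n$. With $\varphi=\arg R_+$, Eq.~(\ref{31}) gives
\be
\|M-e^{i\varphi}\Pi\|\le\eta,\qquad
\eta=2\max e^{-\pi(b-a)}=2\max\exp\Big[-\frac{2\pi(u-v_x)}{w+w'}\Big],
\label{32}
\ee
where the maximum is taken over the velocities present in the trap.

For example, take $u=20$~m/s, $q^{-1}=1$~mm and $B_0=0.5$~T. Then
$\omega/2\pi\simeq3$~kHz and $\mu B_0\simeq30$~neV. For speeds up to 2~m/s (21~neV) one
finds $\eta\simeq10^{-12}$. At a comparable speed a material wall absorbs about a tenth of
the antineutrons in each collision.

\section{Neutron-antineutron oscillations in a magnetic bowl}

We return to the model of Sec.~V, with classical flights and instantaneous reflections
described by their quantum amplitudes. Consider the bowl
\be
z=f(x)+\frac{y^2}{2\ell},
\label{33}
\ee
where $f\ge0$ is any smooth confining profile and all radii of curvature are much larger
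than $q^{-1}$. Gravity confines a particle of total energy at most $mgh$, and its speed
does not exceed $v_m=\sqrt{2gh}$. We assume $2h\le\ell$ and, for the moment, no static
field and no gas.

Let the wires follow the curves $x={\rm const}$ and carry currents with phase
$qx-\omega t$. Locally the field has the form (\ref{26}), and its speed along the surface
is at least $u$. The role of the $y$ axis is played by the tangent to the wire,
\[
{\bf e}(y)=(0,\cos\alpha,\sin\alpha),\qquad\tan\alpha=y/\ell .
\]
The neutron is initially polarized along ${\bf e}$ at its starting point.

We keep only the history in which all $N$ reflections up to the time $t$ are elastic. The
other outcomes follow different classical paths, and in this model they add non-negative
terms to $p_2$. Along the elastic history the operators $M_j$ act only on the spin,
whereas the mixing acts only on the $n\bar n$ index. They commute, and the state is
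\[
\big(\cos\varepsilon t\,|n\rangle-i\sin\varepsilon t\,|\bar n\rangle\big)
\otimes M_N\cdots M_1|{\bf e}\rangle .
\]
Replace each $M_j$ in turn by $e^{i\varphi_j}\Pi_j$. All factors have norm at most one, so
by (\ref{32}) the spin vector changes by at most $N\eta$. After the replacement its norm
is $\prod_j\cos(\vartheta_j/2)$, where $\vartheta_j$ is the change of $\alpha$ during the
$j$-th flight.

During a flight $v_y$ is constant, and the duration obeys
$T_j\le2(v_m^2-v_y^2)^{1/2}/g$. Hence $|\vartheta_j|\le|v_y|T_j/\ell\le2h/\ell\le1$. In
this range $-\ln\cos^2(\vartheta/2)\le0.3\,\vartheta^2$. Using also
$v_y^2(v_m^2-v_y^2)^{1/2}\le2v_m^3/(3\sqrt3)$, we find
\be
-\ln\cos^2\frac{\vartheta_j}2\le0.3\,\frac{v_y^2T_j^2}{\ell^2}\le\kappa T_j,
\qquad\kappa=\frac{v_m^3}{4g\ell^2}.
\label{34}
\ee
The product of the cosines is therefore at least $e^{-\kappa t/2}$. As long as
$N\eta<e^{-\kappa t/2}$, we arrive at
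\be
p_2(t)\ge\big(e^{-\kappa t/2}-N\eta\big)^2\sin^2\varepsilon t .
\label{35}
\ee
This is the vacuum law, multiplied by a storage factor that is common to $n$ and $\bar n$.
The walls produce no friction, and no antineutron scattering length enters the result.

The contrast with Sec.~V is clearest in the thought experiment without $\beta$-decay
considered in \cite{Kerbikov}. Take a flat floor ($\kappa=0$), the parameters of Sec.~VI,
$w=2$~m/s and $\varepsilon^{-1}=10^8$~s. By the time $t=\pi/2\varepsilon$ there have been
$N\simeq4\cdot10^8$ reflections, and (\ref{35}) gives $p_2>0.99$. For a smooth tungsten
floor, (\ref{14}) gives $p_2<10^{-13}$ at all times.

For real neutrons both $N\eta$ and $\varepsilon^2\tau_n^2$ are negligible. Dropping them,
and inserting $P\ge p_2$ into (\ref{5}), we obtain
\be
\frac{2\varepsilon^2\tau_n^2}{(1+\kappa\tau_n)^3}\le F\le2\varepsilon^2\tau_n^2 .
\label{36}
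\ee
As $\ell$ grows, the bowl reaches the largest yield that any environment allows. For
$v_m=2$~m/s and $\ell=50$~m the bowl is 0.2~m deep and 9~m long, and
$\kappa\simeq8\cdot10^{-5}$~s$^{-1}$. The lower bound in (\ref{36}) is then about
$1.3\cdot10^6\ {\rm s}^2\cdot\varepsilon^2$, roughly 90 times the upper bound (\ref{22}).

We close with estimates of three effects that the model leaves out.

The first is the thickness of the wall. For the field (\ref{26}) one has
$H_2=\sigma_yH_1\sigma_y$. The combinations $\psi_1\pm\sigma_y\psi_2$ therefore evolve
independently, with the Hamiltonians $H_1\pm\varepsilon\sigma_y$. Mixing inside the wall
thus amounts exactly to the shift $\Delta\to\Delta\pm2\varepsilon$ in (\ref{27}). On the
repulsive branch the oscillation phase then advances at the rate
$\varepsilon\Delta/(\Delta^2+4\mu^2B^2)^{1/2}$. It pauses within a layer of thickness
$q^{-1}\ln(2\mu B_0/\Delta)\simeq8$~mm and resumes outside it. For $w=2$~m/s this removes
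about 2\% of the time $t$ in $\sin^2\varepsilon t$. The model does not apply to
trajectories that remain inside the layer.

The second is a static field, which violates (\ref{24}). A uniform component $B_y$ along
the spin splits the levels by $d=2\mu B_y$. For a flat floor it replaces
$2\varepsilon^2/\gamma^2$ by $2\varepsilon^2/(\gamma^2+d^2)$. The yield is halved at
$B_y\simeq6$~pT, and the advantage over (\ref{22}) disappears near 60~pT. This is the usual
quasi-free condition, applied to a much longer coherence time.

The third is the residual gas. Its annihilation rate and the splitting it induces must be
small compared with $\gamma$. The gas still makes the evolution overdamped in the sense of
Sec.~IV. At the ILL pressure, however, its damping time is about fifteen neutron
lifetimes.

\section{Conclusions and outlook}

The overdamping found in \cite{Kerbikov} for a truncated two-level model has been derived
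here for the general Lindblad equation. It follows from the condition (\ref{6}) on the
antineutron alone, and in particular from a bound on its mean lifetime. The threshold
$4\varepsilon\tau=1$ and the rate (\ref{10}) are sharp. The bound of \cite{FH2} is a
special case, and it extends to bottles of several materials with roughness obeying
(\ref{19}).

Confinement itself does not require decoherence. A field that reverses every half period
scatters $n$ and $\bar n$ elastically with equal amplitudes, and a travelling wave makes
elastic reflection almost certain. In the semiclassical model the resulting trap obeys the
sine-square law and approaches the $\beta$-decay limit on the yield.

This comparison is made per stored neutron and is not an experimental design. The bowl
holds only one spin state, and only low energies. It also requires a strong alternating
field next to a volume in which the static field is a few picotesla. Whether these
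conditions can be met together, and how many neutrons could be loaded, remains to be
studied.

\end{document}
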